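\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Lee--Yang zeros of arbitrary ferromagnets:\\ sharp density bounds and absence of gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

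\maketitle

\begin{abstract}
The zeros of the partition function of an Ising ferromagnet lie on the unit circle. In the picture of the ordered phase that goes back to Lee and Yang, they cover the whole circle with a positive density.

In this paper we show that this picture does not depend on the geometry of the system. We prove that, in every ferromagnet, if a site has magnetization $m$ in a positive field, then its magnetization stays in the disc with diameter $[m,1/m]$ when arbitrary imaginary fields are added. It follows that the limiting density of zeros is at least the average of the spontaneous magnetizations of the sites, and at most the average of their inverses. Both bounds are attained. We also show that if some zero of a finite ferromagnet has argument $\theta>0$, then every gap between consecutive zeros has length at most $10\,\theta^{1/3}$. Thus the zeros cannot approach the positive real axis without becoming dense in the circle.
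\end{abstract}

\section{Introduction and Main Results}

A \emph{ferromagnet} is a pair $G=(V,J)$, where $V$ is a set of \emph{sites} and $J$ assigns a coupling $J_{uv}\geq 0$ to each unordered pair of distinct sites. The pairs with $J_{uv}>0$ are the \emph{edges}. The inverse temperature is absorbed in $J$, and $V$ is finite unless we say otherwise. The partition function in the field $w\in\C^V$ is
$$
Z_G(w):=\sum_{\sigma\in\{-1,1\}^V}\exp\Big(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v+\sum_v w_v\sigma_v\Big).
$$
In the variables $a_{uv}:=e^{-2J_{uv}}$ and $z_v:=e^{-2w_v}$ it is equal, up to a non-vanishing factor, to the polynomial
\begin{equation}\label{eq:P}
P_G(\bz):=\sum_{S\subseteq V}\ \prod_{v\in S}z_v\prod_{u\in S,\ v\notin S}a_{uv}.
\end{equation}
We write $\D$ for the open unit disc, $\T$ for the unit circle, and $\lambda$ for the uniform probability measure on $\T$.

\begin{thmalpha}[Lee, Yang~\cite{LY}]\label{thm:LY}
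For every ferromagnet $G$, the polynomial $P_G$ has no zero in $\D^V$. All the zeros of the polynomial $P_G(z,\dots,z)$ lie on $\T$.
\end{thmalpha}

The \emph{Lee--Yang measure} $\mu_G$ is the uniform probability measure on these $|V|$ zeros, counted with multiplicity. Lee and Yang described the thermodynamic limit in terms of a density of zeros, whose value at $z=1$ is the spontaneous magnetization. That this density exists below the critical temperature, and is positive on the whole circle, does not follow from their theorem. The problem is discussed in the introductions of~\cite{BLR,CHJR}, and it has been studied numerically both on periodic lattices~\cite{KG} and on aperiodic ones~\cite{BGP}.

The published results that we know of rely on a special geometry or on a perturbative regime. Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y~\cite{BBCKK,BBCK} located the zeros on tori at sufficiently low temperature. Bleher, Lyubich and Roeder~\cite{BLR} treated the diamond hierarchical lattice by means of its renormalization map. Chio, He, Ji and Roeder~\cite{CHJR} showed that on Cayley trees the limiting measure is singular, so some hypothesis is needed. We will show that it is enough to assume that the sites are magnetized.

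For a site $b$ and a field $w$ with $Z_G(w)\neq0$, the \emph{magnetization} of $b$ is
$$
m_b(w):=\frac{1}{Z_G(w)}\frac{\partial Z_G}{\partial w_b}(w).
$$
For real $w$ it is the Gibbs average $\langle\sigma_b\rangle_w$, which belongs to $(0,1)$ if all the fields are positive. When the argument of $m_b$ is a number, the same field is applied to every site. Theorem~\ref{thm:LY} implies that $m_b(w)$ has positive real part when all the fields do. Our main result replaces this half-plane by a disc, determined by the real parts of the fields.

\begin{thm}[\bf Main result]\label{thm:main}
Let $G$ be a ferromagnet, $b\in V$, $h\in(0,\infty)^V$ and $k\in\R^V$. Then $m_b(h+ik)$ belongs to the closed disc that has the segment $[m_b(h),1/m_b(h)]$ as a diameter. In particular,
\begin{equation}\label{eq:main}
m_b(h)\ \leq\ \re m_b(h+ik)\ \leq\ \frac{1}{m_b(h)}.
\end{equation}
\end{thm}

\begin{rem}
The closest earlier result is the inequality of Ding, Song and Sun~\cite{DSS}, which states that $m_b(g+h)-m_b(g-h)\leq 2m_b(h)$ for $h\geq0$ and \emph{real} $g$. The first inequality in~\eqref{eq:main} says that it is reversed when $g=ik$ is imaginary. We borrow from~\cite{DSS} the scheme of our induction, in which one positive field at a time is compared with the values $0$ and $+\infty$. The principle that complex parameters are controlled by real ones is also familiar from repulsive lattice gases, see Scott and Sokal~\cite{SS}.
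\end{rem}

We now turn to the zeros. Let $(G_n)$ be any sequence of ferromagnets such that $\mu_{G_n}$ converges weakly to a measure $\mu$; by compactness, every sequence has such a subsequence. Let $b_n$ be a uniform random site of $G_n$.

\begin{definition*}
The \emph{spontaneous magnetization} of the sequence $(G_n)$ and its \emph{inverse magnetization} are
$$
m_*:=\lim_{h\downarrow0}\ \lim_{n\to\infty}\E\big[m_{b_n}(h)\big],
\qquad
K:=\liminf_{h\downarrow0}\ \liminf_{n\to\infty}\E\Big[\frac1{m_{b_n}(h)}\Big]\in[1,\infty].
$$
\end{definition*}

\begin{thm}[\bf Density of the zeros]\label{thm:density}
The limits that define $m_*$ exist, and $\mu\geq m_*\lambda$. If moreover $K<\infty$, then $\mu$ is absolutely continuous and
$$
m_*\ \leq\ \frac{d\mu}{d\lambda}\ \leq\ K\qquad\text{almost everywhere on }\T.
$$
\end{thm}

\begin{rem}\label{rem:star}
Neither bound can be improved. If $G_n$ is a star with $n$ leaves and constant coupling $J$, then $m_*=1/K=\tanh J$. The density is continuous, and it takes the value $m_*$ at $z=1$ and the value $K$ at $z=-1$ (see Appendix~\ref{app:star}).
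\end{rem}

Theorem~\ref{thm:density} gives no information when $m_*=0$, as happens at a continuous transition or in the Griffiths phase of a diluted model~\cite{Griffiths}. Our next result covers these cases, and it holds in finite volume. A \emph{gap} of a measure on $\T$ is an open arc of measure zero. Let $\Gamma(G)$ be the largest length of a gap of $\mu_G$, and let $\theta_1(G)\in(0,\pi]$ be the smallest positive argument of a zero. The \emph{susceptibilities} are defined, in zero field, by
$$
\chi_b(G):=\sum_{v\in V}\langle\sigma_b\sigma_v\rangle_0,\qquad \chi(G):=\max_{b\in V}\chi_b(G).
$$

\begin{thm}[\bf All the gaps close together]\label{thm:gaps}
For every ferromagnet $G$ we have
$$
\Gamma(G)\leq\frac{2\pi}{\chi(G)}\qquad\text{and}\qquad
2\,\theta_1(G)\ \leq\ \Gamma(G)\ \leq\ 10\,\theta_1(G)^{1/3}.
$$
In particular, if the zeros of a sequence of ferromagnets approach $z=1$, then they approach every point of $\T$.
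\end{thm}

The first bound is sharp: when all the couplings tend to infinity, $\chi(G)$ tends to $|V|$ and the zeros become equally spaced.

These statements take a simple form for sequences that converge in the sense of Benjamini and Schramm~\cite{BS}, the couplings being viewed as marks on the edges~\cite{AL}. The limit is a random rooted ferromagnet $(G,o)$ that is connected, locally finite and possibly infinite. Let $G^{\ell}$ be the ferromagnet induced by the ball of radius $\ell$ around $o$. We let $M(G,o)$ be the magnetization of $o$ in the plus state at zero field, that is, the decreasing limit of the average of $\sigma_o$ in $G^\ell$ when the spins at distance $\ell$ from $o$ are fixed to $+1$. We also let $\chi(G,o):=\sup_\ell\chi_o(G^\ell)$.

\begin{cor}[\bf Locally convergent sequences]\label{cor:local}
Suppose that $(G_n)$ converges locally to $(G,o)$, and write $M=M(G,o)$. Then $\mu_{G_n}$ converges to a measure $\mu$ with the following properties.
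\begin{enumerate}
\item[i)] We have $\mu\geq\E[M]\,\lambda$, and the singular part of $\mu$ has mass at most $\Pr(M=0)$. If $\E[1/M]<\infty$, then $\mu\leq\E[1/M]\,\lambda$.
\item[ii)] If the random variable $\chi(G,o)$ is not essentially bounded, then $\supp\mu=\T$. Otherwise $1\notin\supp\mu$.
\end{enumerate}
\end{cor}

\begin{rem}
If the limit is vertex-transitive, as for boxes of $\Z^d$ or regular graphs of large girth with constant coupling, then the density lies between $M$ and $1/M$ as soon as $M>0$. But no periodicity or amenability is required. For example, consider boxes in Bernoulli bond percolation on $\Z^d$, with a constant coupling for which the infinite cluster is magnetized. Then the mass of the singular part of $\mu$ is at most the proportion of sites that lie in finite clusters.
\end{rem}

\begin{rem}
We prove nothing about the smoothness of the density, nor about absolute continuity when $M=0$. We do not know whether the gap around $z=1$ is always the longest one, that is, whether $\Gamma(G)=2\theta_1(G)$.
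\end{rem}

\medskip
\noindent{\bf Structure of the paper.}
In Section~\ref{sec:setup} we restate Theorem~\ref{thm:main} as a bound on the ratio of two pinned partition functions, and we collect the classical tools that we need.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In~\ref{subsec:mobius} we write the values of a M\"obius map on a small disc as convex combinations of its value at the origin and of its values on the unit disc. The weights can be chosen to be the same for the complex field and for its real part, and this drives the induction in~\ref{subsec:induction}.

In Section~\ref{sec:zeros} we pass from the inequality to the zeros. In~\ref{subsec:herglotz} we prove Theorem~\ref{thm:density} and the first bound of Theorem~\ref{thm:gaps}. In~\ref{subsec:zerofree} we show that a bounded susceptibility keeps the zeros away from $z=1$, which completes the proof of Theorem~\ref{thm:gaps}. Corollary~\ref{cor:local} is proved in~\ref{subsec:local}.

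Appendix~\ref{app:local} recalls why the Taylor coefficients of the magnetization are local, and Appendix~\ref{app:star} treats the example of Remark~\ref{rem:star}.

\tableofcontents

\section{First observations and set-up}\label{sec:setup}

\subsection{Pinned partition functions and their ratio}

If $v\in V$, we write $G-v$ for the ferromagnet induced on $V\sm\{v\}$. The polynomial of the empty ferromagnet is $1$. Setting $z_v=0$ pins the spin at $v$ to $+1$, and by~\eqref{eq:P} this only changes the fields at the other sites:
\begin{equation}\label{eq:pin}
P_G(\bz)\big|_{z_v=0}=P_{G-v}\big((a_{uv}z_u)_{u\neq v}\big).
\end{equation}
Given a site $b$, write $P_G=P_b^++z_bP_b^-$, where $P_b^+$ and $P_b^-$ do not depend on $z_b$, and let
$$
R_{G,b}:=\frac{P_b^-}{P_b^+}.
$$
This is a function of $(z_v)_{v\neq b}$. The set $S$ in~\eqref{eq:P} is the set of negative spins, so
\begin{equation}\label{eq:mR}
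m_b(w)=\frac{1-z_bR_{G,b}(\bz)}{1+z_bR_{G,b}(\bz)}.
\end{equation}
Extracting the two coefficients of $z_b$ in~\eqref{eq:pin}, we get for $v\neq b$:
\begin{equation}\label{eq:pinR}
R_{G,b}(\bz)\big|_{z_v=0}=a_{bv}\,R_{G-v,b}\big((a_{uv}z_u)_{u\neq v,b}\big).
\end{equation}
We say that $G$ is \emph{complete} if all its couplings are positive.

\begin{lemma}\label{lem:base}
On $\D^{V\sm\{b\}}$ we have $P_b^+\neq0$ and $|R_{G,b}|\leq1$. If $G$ is complete, the same holds on the closed polydisc. Moreover $R_{G,b}(1,\dots,1)=1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pin}, $P_b^+(\bz)$ is the value of $P_{G-b}$ at the point $(a_{ub}z_u)_{u\neq b}$. This point lies in the open polydisc if $\bz$ does, and also if $G$ is complete and $\bz$ lies in the closed polydisc. In both cases $P_b^+(\bz)\neq0$ by Theorem~\ref{thm:LY}.

If $|R_{G,b}(\bz)|>1$ at a point of the open polydisc, then $z_b=-1/R_{G,b}(\bz)$ gives a zero of $P_G$ in $\D^V$, which is impossible. For complete $G$ the bound extends to the closure by continuity. Finally, the map $S\mapsto V\sm S$ preserves the coefficients in~\eqref{eq:P}, so $P_b^+$ and $P_b^-$ agree at $(1,\dots,1)$.
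\end{proof}

Theorem~\ref{thm:main} will follow from the next statement, which says that the maximum of $|R_{G,b}|$ on a polydisc is attained at its positive corner.

\begin{prop}\label{prop:ratio}
Let $G$ be a ferromagnet, $b\in V$ and $\br\in[0,1)^{V\sm\{b\}}$. If $|z_v|\leq r_v$ for all $v\neq b$, then
\begin{equation}\label{eq:ratio}
|R_{G,b}(\bz)|\leq R_{G,b}(\br).
\end{equation}
\end{prop}

\subsection{Classical tools}\label{subsec:tools}

The following facts will be used only in Section~\ref{sec:zeros} and in the appendix.

\smallskip
\noindent\emph{Correlation inequalities.} For non-negative fields, the averages $\langle\sigma_v\rangle$ and $\langle\sigma_u\sigma_v\rangle$ are non-negative, and they are non-decreasing in each coupling and each field (Griffiths' inequalities, see~\cite[Chapter~3]{FV}). In particular, deleting edges or sites does not increase the susceptibilities. Moreover $\partial^2\langle\sigma_v\rangle/\partial h_x\partial h_y\leq0$ for non-negative fields $h$ and all sites $v,x,y$ (the GHS inequality~\cite{GHS}).

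\smallskip
\noindent\emph{The random-cluster representation}~\cite[Chapters~1 and~3]{Grimmett}. The measure $\phi_G$ gives to a set $\omega$ of \emph{open} edges a probability proportional to $2^{c(\omega)}\prod_{e\in\omega}(e^{2J_e}-1)$, where $c(\omega)$ is the number of clusters (connected components) of $(V,\omega)$. Giving independent uniform signs to the clusters produces the Gibbs measure in zero field. Conditioning an edge to be closed amounts to deleting it, and conditioning it to be open amounts to contracting it. Given the states of some edges, the conditional probability that another edge is open is non-decreasing in these states and in the couplings.

\smallskip
\noindent\emph{The Herglotz representation}~\cite[Chapter~1]{Duren}. If $F$ is holomorphic on $\D$ with $\re F>0$ and $F(0)=1$, then there is a unique probability measure $\nu$ on $\T$ such that
\begin{equation}\label{eq:herglotz}
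F(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)=1+2\sum_{j\geq1}z^j\int_\T\zeta^{-j}\,d\nu(\zeta).
\end{equation}
We call $F$ the \emph{transform} of $\nu$. As $r\uparrow1$, the measures $\re F(r\zeta)\,d\lambda(\zeta)$ converge weakly to $\nu$. The Taylor coefficients of a transform have modulus at most $2$. Weak convergence of probability measures is equivalent to coefficientwise convergence of their transforms, and to locally uniform convergence on $\D$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Interpolation for M\"obius maps}\label{subsec:mobius}

\begin{lemma}\label{lem:mobius}
Let $B_0\in[0,1)$ and $s\in[0,1]$, and define
$$
t:=\frac{s(1+B_0)}{1+sB_0}\in[0,1].
$$
Let $f(x)=(C+Dx)/(1+Bx)$, where $B,C,D\in\C$ and $|B|\leq B_0$. Then for every $x$ with $|x|\leq s$ there exists $y$ with $|y|\leq1$ such that
\begin{equation}\label{eq:convex}
f(x)=(1-t)f(0)+tf(y).
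\end{equation}
If $B=B_0$ and $x=s$, one can take $y=1$.
\end{lemma}

\begin{proof}
If $s=0$ then $x=t=0$ and any $y$ works. Assume that $s>0$, and let $q:=t-(1-t)Bx$. Since $1-t=(1-s)/(1+sB_0)$, we have
$$
|q|\ \geq\ t-(1-t)B_0s\ =\ \frac{s(1+B_0)-(1-s)B_0s}{1+sB_0}\ =\ s.
$$
Hence $y:=x/q$ satisfies $|y|\leq1$. If $B=B_0$ and $x=s$, then $q=s$ and $y=1$. From $q+Bx=t(1+Bx)$ we get
$$
\frac{ty}{1+By}=\frac{tx}{q+Bx}=\frac{x}{1+Bx}.
$$
As $f(x)=f(0)+(D-BC)\,x/(1+Bx)$, this gives~\eqref{eq:convex}.
\end{proof}

\subsection{Induction for complete ferromagnets}\label{subsec:induction}

For complete ferromagnets the ratio is defined on the closed polydisc, so we can allow some fields to have real part zero.

\begin{lemma}\label{lem:complete}
If $G$ is complete, then~\eqref{eq:ratio} holds for every $b\in V$, every $\br\in[0,1]^{V\sm\{b\}}$ and every $\bz$ with $|z_v|\leq r_v$ for all $v\neq b$.
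\end{lemma}

\begin{proof}
We use induction on $|V|$ and, for fixed $G$ and $b$, a second induction on the number of sites $v\neq b$ with $r_v<1$. If there is no such site, which includes the case $|V|=1$, the statement is Lemma~\ref{lem:base}.

Otherwise, choose $v\neq b$ with $s:=r_v<1$. We keep the coordinates $z_u$ with $u\notin\{b,v\}$ at their given values, and we view $P_G$ as a polynomial in the two other coordinates, which we call $x$ (for $v$) and $x'$ (for $b$). Its constant term is non-zero by Lemma~\ref{lem:base}, so it is proportional to
$$
1+Bx+Cx'+Dxx'
$$
for some $B,C,D\in\C$. Using the values $r_u$ in place of $z_u$, we define in the same way non-negative numbers $B_0,C_0,D_0$. Let
$$
f(x):=\frac{C+Dx}{1+Bx},\qquad f_0(x):=\frac{C_0+D_0x}{1+B_0x}.
$$
These are the ratios $R_{G,b}$ in the two situations, as functions of the coordinate $v$. We must show that $|f(z_v)|\leq f_0(s)$. We apply the induction hypotheses three times.

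First, $B$ is the ratio $R_{G,v}$ evaluated at $x'=0$. By~\eqref{eq:pinR}, with the roles of $b$ and $v$ exchanged,
$$
B=a_{bv}R_{G-b,v}\big((a_{ub}z_u)_{u\neq b,v}\big),\qquad
B_0=a_{bv}R_{G-b,v}\big((a_{ub}r_u)_{u\neq b,v}\big).
$$
The ferromagnet $G-b$ is complete and has fewer sites. The first induction hypothesis and Lemma~\ref{lem:base} give
\begin{equation}\label{eq:ih1}
|B|\leq B_0\leq a_{bv}<1.
\end{equation}
Second, $C$ is the ratio $R_{G,b}$ evaluated at $x=0$, and the same argument applied to $G-v$ gives
\begin{equation}\label{eq:ih2}
|f(0)|=|C|\leq C_0=f_0(0).
\end{equation}
Third, replacing $r_v$ by $1$ decreases the number of coordinates of $\br$ that are less than $1$. The second induction hypothesis gives
\begin{equation}\label{eq:ih3}
|f(y)|\leq f_0(1)\qquad\text{whenever }|y|\leq1.
\end{equation}

By~\eqref{eq:ih1}, Lemma~\ref{lem:mobius} applies to $f$ at the point $z_v$ and to $f_0$ at the point $s$, with the \emph{same} weight $t$. Using~\eqref{eq:ih2} and~\eqref{eq:ih3}, we conclude that for some $y$ with $|y|\leq1$,
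$$
|f(z_v)|\ \leq\ (1-t)|f(0)|+t|f(y)|\ \leq\ (1-t)f_0(0)+tf_0(1)\ =\ f_0(s).
$$
This completes the induction.
\end{proof}

\subsection{From complete to general ferromagnets}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Add $\epsilon>0$ to every coupling, apply Lemma~\ref{lem:complete}, and let $\epsilon\downarrow0$. Both sides of~\eqref{eq:ratio} converge, since by Lemma~\ref{lem:base} the limiting denominator $P_b^+$ vanishes neither at $\bz$ nor at $\br$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_v:=e^{-2(h_v+ik_v)}$, $r_v:=e^{-2h_v}$ and $s:=r_bR_{G,b}(\br)$. By Proposition~\ref{prop:ratio} and Lemma~\ref{lem:base},
$$
|z_bR_{G,b}(\bz)|\leq s<1.
$$
The map $x\mapsto(1-x)/(1+x)$ sends the disc $\{|x|\leq s\}$ onto the disc with diameter $\big[\frac{1-s}{1+s},\frac{1+s}{1-s}\big]$. By~\eqref{eq:mR}, it sends $z_bR_{G,b}(\bz)$ to $m_b(h+ik)$, and $\frac{1-s}{1+s}=m_b(h)$.
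\end{proof}

\section{From the inequality to the zeros}\label{sec:zeros}

From now on the field is the same at every site. We let $F_{G,b}(z)$ be the magnetization of $b$ as a function of $z=e^{-2w}\in\D$. By~\eqref{eq:mR},
$$
F_{G,b}=\frac{1-\rho_{G,b}}{1+\rho_{G,b}},\qquad\text{where}\quad\rho_{G,b}(z):=z\,R_{G,b}(z,\dots,z).
$$

\subsection{The measure of a site, and the proof of Theorem~\ref{thm:density}}\label{subsec:herglotz}

Call a holomorphic function $\rho:\D\to\D$ \emph{dominated} if $\rho(0)=0$ and $|\rho(z)|\leq\rho(|z|)$ for all $z\in\D$. Such a function is non-negative on $[0,1)$, and it is non-decreasing there by the maximum principle. Proposition~\ref{prop:ratio} shows that $\rho_{G,b}$ is dominated.

\begin{lemma}\label{lem:dominated}
Let $\rho$ be dominated, and let $\nu$ be the probability measure with transform $F=(1-\rho)/(1+\rho)$. Define
$$
M:=\lim_{r\uparrow1}F(r),\qquad \tau:=\limsup_{r\uparrow1}\frac{1-\rho(r)}{1-r}.
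$$
\begin{enumerate}
\item[i)] We have $\nu\geq M\lambda$. If $M>0$, then $\nu\leq M^{-1}\lambda$.
\item[ii)] Every gap of $\nu$ has length at most $2\pi/\tau$. In particular, there is no gap if $\tau=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F$ is non-increasing on $[0,1)$, so $M$ exists. As in the proof of Theorem~\ref{thm:main}, we have $F(r)\leq\re F(r\zeta)\leq1/F(r)$ for $\zeta\in\T$. Letting $r\uparrow1$ proves i).

Let $I$ be a gap of $\nu$. By~\eqref{eq:herglotz}, $F$ extends holomorphically across $I$, where it takes finite and purely imaginary values. Hence $\rho=(1-F)/(1+F)$ is holomorphic near $I$, and on $I$ we have $|\rho|=1$ and $\rho\neq-1$. We can therefore write $\rho(e^{i\theta})=e^{i\varphi(\theta)}$ on $I$, with $\varphi$ smooth and taking values in $(-\pi,\pi)$. By the Cauchy--Riemann equations for $\log\rho$,
$$
\varphi'(\theta)=\frac{\partial}{\partial r}\log|\rho(re^{i\theta})|\Big|_{r=1}
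=\lim_{r\uparrow1}\frac{1-|\rho(re^{i\theta})|}{1-r}\ \geq\ \tau,
$$
where the inequality holds because $\rho$ is dominated. Since $\varphi$ increases by at most $2\pi$ along $I$, this proves ii).
\end{proof}

Let $\nu_{G,b}$ be the measure with transform $F_{G,b}$. If $\zeta_1,\dots,\zeta_{|V|}$ are the zeros of $p(z):=P_G(z,\dots,z)$, then
\begin{equation}\label{eq:sum}
\sum_{b\in V}F_{G,b}(z)=|V|-\frac{2zp'(z)}{p(z)}=\sum_{j}\frac{\zeta_j+z}{\zeta_j-z}.
\end{equation}
By uniqueness in~\eqref{eq:herglotz}, it follows that
\begin{equation}\label{eq:average}
\mu_G=\frac1{|V|}\sum_{b\in V}\nu_{G,b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $F$ be the transform of $\mu$. By~\eqref{eq:average}, $\E[F_{G_n,b_n}(z)]\to F(z)$ for every $z\in\D$. Let $h>0$ and $r:=e^{-2h}$. Then $\E[m_{b_n}(h)]\to F(r)$, and this limit is non-increasing in $r$, so $m_*$ exists. Averaging~\eqref{eq:main} over the sites and letting $n\to\infty$, we get for all $\zeta\in\T$:
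$$
m_*\ \leq\ F(r)\ \leq\ \re F(r\zeta)\ \leq\ \liminf_{n\to\infty}\E\Big[\frac1{m_{b_n}(h)}\Big].
$$
Now let $h\downarrow0$ along a sequence on which the right-hand side tends to $K$. Since $\re F(r\zeta)\,d\lambda(\zeta)$ converges weakly to $\mu$, we obtain $\mu\geq m_*\lambda$, and $\mu\leq K\lambda$ if $K$ is finite.
\end{proof}

For a finite ferromagnet we have $m_b(h)=\chi_b(G)h+O(h^2)$ as $h\to0$. With $r=e^{-2h}$ we have $1-\rho_{G,b}(r)=2m_b(h)/(1+m_b(h))$, and thus
\begin{equation}\label{eq:tau}
\lim_{r\uparrow1}\frac{1-\rho_{G,b}(r)}{1-r}=\chi_b(G).
\end{equation}
By~\eqref{eq:average}, a gap of $\mu_G$ is a gap of each $\nu_{G,b}$. Lemma~\ref{lem:dominated} therefore gives the first bound of Theorem~\ref{thm:gaps}:
\begin{equation}\label{eq:Gamma}
\Gamma(G)\leq\frac{2\pi}{\chi(G)}.
\end{equation}

\subsection{Bounded susceptibility, and the proof of Theorem~\ref{thm:gaps}}\label{subsec:zerofree}

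It remains to show that a zero close to $z=1$ forces $\chi(G)$ to be large. On $\Z^d$, the existence of a zero-free arc throughout the high-temperature phase is due to Ott~\cite{Ott} and to Jiang and Newman~\cite{JN}. We need a version that holds for all ferromagnets. We give a short proof that makes no attempt at the best exponent. Its first step is an analogue of the tail bound of Aizenman and Newman~\cite{AN} for percolation.

\begin{lemma}\label{lem:tail}
Let $X\geq\chi(G)$, and let $C$ be the cluster of a site $b$ under $\phi_G$. Then
$$
\E\Big[\exp\Big(\frac{|C|-1}{2X^2}\Big)\Big]\leq e^{1/4}.
$$
\end{lemma}

\begin{proof}
We explore $C$, starting from $S=\{b\}$. As long as some unrevealed edge $e$ joins $S$ to a site $x\notin S$, we reveal the first such edge in a fixed order, and we add $x$ to $S$ if $e$ is open. At the end $S=C$, and exactly $|C|-1$ of the revealed edges are open. Let $Y_j$ be the conditional expectation of $|C|$ after $j$ steps. This is a martingale that starts at $\chi_b(G)$ and ends at $|C|$.

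Consider one step, and condition on the previous ones. Let $\xi$ be the indicator that $e$ is open, and let $p$ be its conditional mean. Let $H$ be obtained from $G$ by deleting $e$ and the edges already found to be closed. Write $\langle\cdot\rangle^A$ for the Gibbs average in $H$, in zero field, when the spins of $A$ are fixed to $+1$. The revealed open edges form a tree that spans $S$. By the random-cluster representation, $Y_{j+1}$ is equal to $\sum_v\langle\sigma_v\rangle^{S\cup\{x\}}$ if $e$ is open, and to $\sum_v\langle\sigma_v\rangle^{S}$ otherwise. Hence
$$
Y_{j+1}-Y_j=(\xi-p)\Delta,\qquad\text{where}\quad
\Delta:=\sum_v\Big(\langle\sigma_v\rangle^{S\cup\{x\}}-\langle\sigma_v\rangle^{S}\Big).
$$
We have $\Delta\geq0$ by Griffiths' inequalities. By the GHS inequality, the effect of raising the field at $x$ from $0$ to $+\infty$ can only grow when the fields on $S$ are lowered from $+\infty$ to $0$. Thus
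$$
\Delta\leq\sum_v\langle\sigma_v\rangle^{\{x\}}=\chi_x(H)\leq X.
$$
Let $\alpha:=X^{-2}$. Since $(\alpha\Delta)^2\leq\alpha$, we have $\alpha\Delta-\alpha/2\leq\alpha\Delta-(\alpha\Delta)^2/2\leq\log(1+\alpha\Delta)$. The conditional expectation of $\exp\big(\alpha(Y_{j+1}-Y_j)-\alpha\xi/2\big)$ is therefore at most
$$
e^{-p\alpha\Delta}\big(1-p+p(1+\alpha\Delta)\big)\leq1.
$$
Multiplying over the steps, whose number is bounded, we get
$$
\E\Big[\exp\Big(\alpha\big(|C|-\chi_b(G)\big)-\frac\alpha2\big(|C|-1\big)\Big)\Big]\leq1.
$$
This says that $\E[e^{\alpha(|C|-1)/2}]\leq e^{\alpha(\chi_b(G)-1)}$, and $\alpha(\chi_b(G)-1)\leq(X-1)/X^2\leq1/4$.
\end{proof}

The second step combines a standard exploration coupling with an induction on ratios in the style of Dobrushin~\cite{Dobrushin}.

\begin{lemma}\label{lem:zerofree}
If $X\geq\chi(G)$, then $\theta_1(G)>1/(3X^3)$.
\end{lemma}

\begin{proof}
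Fix a real number $k$ with $|k|\leq1/(6X^3)$. For $U\subseteq V$, let $\phi_U$ be the random-cluster measure of the ferromagnet $G[U]$ induced on $U$, and let
$$
\psi(U):=\frac{Z_{G[U]}(ik,\dots,ik)}{Z_{G[U]}(0)}=\E_{\phi_U}\Big[\prod_{C'}\cos(k|C'|)\Big],
$$
where the product is over the clusters, and $\psi(\emptyset)=1$. Since $z=e^{-2ik}$, it is enough to show that $\psi(V)>0$. Let $\eta:=1/(4X^2)$, and note that $\eta\leq1/4$. We prove by induction on $|U|$ that
\begin{equation}\label{eq:psi}
\psi(U)\geq e^{-\eta}\,\psi(U\sm\{b\})>0\qquad\text{for every }b\in U.
\end{equation}

Let $\omega$ have law $\phi_U$. Let $\omega'$ have law $\phi_{U\sm\{b\}}$, viewed as a configuration on $G[U]$ in which the edges at $b$ are closed. We couple them by revealing, one at a time, the edges that have an endpoint already known to be connected to $b$ in $\omega$, using the same uniform random variable for both configurations. By monotonicity of the conditional probabilities, $\omega'\subseteq\omega$ on the revealed edges. The process stops when all the edges that touch the cluster $C$ of $b$ in $\omega$ have been revealed. The edges between $C$ and $U\sm C$ are then closed in both configurations, so both restrictions to $U\sm C$ have conditional law $\phi_{U\sm C}$. Hence
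$$
\psi(U)=\E\big[\cos(k|C|)\,\psi(U\sm C)\big],\qquad
\psi(U\sm\{b\})=\E\big[Q\,\psi(U\sm C)\big],
$$
where $Q\leq1$ is the product of the cosines over the clusters of $\omega'$ contained in $C\sm\{b\}$.

By the induction hypothesis, $0<\psi(U\sm C)\leq e^{\eta(|C|-1)}\psi(U\sm\{b\})$. Since $\cos(k|C|)-Q\geq-k^2|C|^2/2$, we obtain
\begin{equation}\label{eq:step}
\frac{\psi(U)}{\psi(U\sm\{b\})}\ \geq\ 1-\frac{k^2}{2}\,\E\big[|C|^2e^{\eta(|C|-1)}\big].
\end{equation}
For every $x>0$ we have $x^2e^{-\eta(x-1)}\leq 4\eta^{-2}e^{\eta-2}\leq64e^{-7/4}X^4$. Lemma~\ref{lem:tail}, applied to $G[U]$, gives $\E[e^{2\eta(|C|-1)}]\leq e^{1/4}$. The expectation in~\eqref{eq:step} is thus at most $64e^{-3/2}X^4<15X^4$. By the choice of $k$, the right-hand side of~\eqref{eq:step} is at least
$$
1-\frac{15}{72X^2}=1-\frac56\,\eta\ \geq\ 1-\eta+\frac{\eta^2}{2}\ \geq\ e^{-\eta}.
$$
This proves~\eqref{eq:psi}.
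\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The first bound is~\eqref{eq:Gamma}. The zeros are symmetric under conjugation and $z=1$ is not one of them, so $\Gamma(G)\geq2\theta_1(G)$. By Lemma~\ref{lem:zerofree} we have $1/\chi(G)<(3\theta_1(G))^{1/3}$. Together with~\eqref{eq:Gamma} and $2\pi\cdot3^{1/3}<10$, this gives the last bound.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:local}}\label{subsec:local}

We use the following standard fact, whose proof is recalled in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $(G,o)$ be a connected, locally finite rooted ferromagnet. As $\ell\to\infty$, the measures $\nu_{G^\ell,o}$ converge weakly to a measure $\nu_{G,o}$, whose transform satisfies $\lim_{r\uparrow1}F_{G,o}(r)=M(G,o)$. If $(G_n)$ converges locally to a random rooted ferromagnet $(G,o)$, then $\mu_{G_n}$ converges weakly to $\E[\nu_{G,o}]$.
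\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Lemma~\ref{lem:local}, $\mu=\E[\nu_{G,o}]$. The function $\rho_{G,o}:=(1-F_{G,o})/(1+F_{G,o})$ is the pointwise limit of the functions $\rho_{G^\ell,o}$, so it is dominated. By Lemma~\ref{lem:dominated}, we have $\nu_{G,o}\geq M\lambda$, and $\nu_{G,o}\leq M^{-1}\lambda$ on the event $M>0$. In particular $\E[\nu_{G,o}\mathbf{1}_{M>0}]$ is absolutely continuous. Taking expectations proves i).

By Griffiths' inequalities, $F_{G,o}(r)\geq F_{G^\ell,o}(r)$, and so $\rho_{G,o}(r)\leq\rho_{G^\ell,o}(r)$, for every $\ell$ and every $r\in[0,1)$. By~\eqref{eq:tau}, the number $\tau$ associated with $\rho_{G,o}$ in Lemma~\ref{lem:dominated} is at least $\chi(G,o)$. If $\mu$ has a gap of length $\gamma>0$, then this arc is almost surely a gap of $\nu_{G,o}$, and hence $\chi(G,o)\leq2\pi/\gamma$ almost surely. This proves the first half of ii).

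Conversely, suppose that $\chi(G,o)\leq X$ almost surely, for some constant $X$. A local limit is unimodular, so almost surely $\chi(G,v)\leq X$ for \emph{every} site $v$, see~\cite[Lemma~2.3]{AL}. By Griffiths' inequalities, $\chi(G^\ell)\leq X$ for all $\ell$. By Lemma~\ref{lem:zerofree} and~\eqref{eq:average}, the open arc $\{e^{i\theta}:|\theta|<1/(3X^3)\}$ is a gap of each $\nu_{G^\ell,o}$. It is then a gap of their weak limit $\nu_{G,o}$, and therefore of $\mu$.
\end{proof}

\appendix

\section{Local limits and an example}

\subsection{Locality of the Taylor coefficients}\label{app:local}

We prove Lemma~\ref{lem:local}. The argument is the usual locality of the Mayer expansion, as used for instance in~\cite{LSS}.

Let $G$ be finite, and expand $\log P_G(\bz)$ as a power series at the origin. The coefficient of a monomial with support $S$ is unchanged if we set $z_v=0$ for all $v\notin S$. After this substitution, $P_G$ depends only on the edges that touch $S$, and it factorizes over the connected components of $S$. The coefficient is therefore a polynomial in the numbers $a_{uv}$ carried by these edges, and it vanishes unless $S$ is connected.

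The magnetization of $b$ is $1-2z_b\,\partial\log P_G/\partial z_b$. Its terms of total degree at most $\ell$ thus involve only connected sets $S\ni b$ with $|S|\leq\ell$, and these sets lie within distance $\ell-1$ of $b$. Hence the coefficients of $F_{G,b}$ of order at most $\ell$ are determined by the ball of radius $\ell$ around $b$, and are continuous in its couplings. They do not change if the spins at distance $\ell$ from $b$ are pinned to $+1$.

Now let $(G,o)$ be locally finite. Each coefficient of $F_{G^\ell,o}$ is eventually constant, so $\nu_{G^\ell,o}$ converges weakly to a measure $\nu_{G,o}$. For $\ell\geq1$, let $F^+_\ell(z)$ be the magnetization of $o$ in $G^\ell$ when the spins at distance $\ell$ are pinned to $+1$. By~\eqref{eq:mR} and Lemma~\ref{lem:base} it has positive real part on $\D$, and it agrees with $F_{G,o}$ up to order $\ell$. Therefore $F_\ell^+\to F_{G,o}$ on $\D$. By Griffiths' inequalities $F_\ell^+(r)$ is non-increasing both in $\ell$ and in $r\in[0,1]$, so
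$$
\lim_{r\uparrow1}F_{G,o}(r)=\inf_{r<1}\,\inf_\ell F_\ell^+(r)=\inf_\ell F^+_\ell(1)=M(G,o).
$$

Finally, each coefficient of $F_{G,o}$ is a continuous function of a ball around $o$, and is bounded by $2$. If $(G_n)$ converges locally to $(G,o)$, then the coefficients of $\E[F_{G_n,b_n}]$ converge to those of $\E[F_{G,o}]$. By~\eqref{eq:average}, this means that $\mu_{G_n}$ converges weakly to $\E[\nu_{G,o}]$.

\subsection{The example of Remark~\ref{rem:star}}\label{app:star}

Let $G_n$ be the star with $n$ leaves and coupling $J>0$, and let $a:=e^{-2J}$. Distinguishing the two values of the central spin, we find
$$
P_{G_n}(z,\dots,z)=(1+az)^n+z(a+z)^n.
$$
Since $|a+z|<|1+az|$ on $\D$, the first term dominates, and~\eqref{eq:sum} shows that the transform of $\mu_{G_n}$ converges to $(1-az)/(1+az)$. Taking real parts on $\T$, we see that the limit $\mu$ has density
$$
\frac{d\mu}{d\lambda}(e^{i\theta})=\frac{1-a^2}{|1+ae^{i\theta}|^2}.
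$$
Fix $h>0$ and let $r=e^{-2h}$. The magnetization of the centre lies in $[\tanh h,1]$, so it contributes $o(1)$ to the averages that define $m_*$ and $K$. All the leaves have the same magnetization, which must therefore converge to $(1-ar)/(1+ar)$. Letting $h\downarrow0$ gives
$$
m_*=\frac1K=\frac{1-a}{1+a}=\tanh J.
$$
The density is indeed equal to $m_*$ at $\theta=0$ and to $K$ at $\theta=\pi$.

\end{document}
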